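\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\ta}{\widetilde{a}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\done}{\hfill $\blacksquare$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Equivalence of LP Relaxation and Damped Max-Product for Weighted Matching, with Optimal Convergence Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Max-product finds the maximum weight matching of a graph when the LP relaxation has a unique optimum and this optimum is integral. It fails to converge when the optimum is fractional. We show that damping, the usual remedy for oscillation, removes the need for integrality. For matchings and $b$-matchings in arbitrary graphs:
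\begin{enumerate}
\item If the LP has a unique optimum $x^*$, then damped max-product converges, and the limiting belief of an edge $e$ is positive, zero or negative according as $x^*_e$ is $1$, $\frac12$ or $0$.
\item For fixed damping, $x^*$ is found in $O(W/c+\ell^2\log(W/c))$ iterations. Here $W$ is the largest weight, $c$ is the gap of the LP, and $\ell$ is the length of the longest fractional cycle of $x^*$. The bound is optimal up to a constant factor.
\end{enumerate}
Neither damping nor uniqueness can simply be omitted, but random noise in the weights can replace uniqueness. With such noise, on every $n$-node graph, damped max-product yields a fractional matching with expected loss $O(\alpha nW)$ in $(\log n/\alpha)^{O(1/\alpha)}$ iterations.
\end{abstract}

\section{Introduction}

Weighted matching is one of the few problems for which max-product is understood on graphs with arbitrary cycles. Bayati, Shah and Sharma \cite{bss} proved it correct on bipartite graphs, and Huang and Jebara \cite{hj} treated bipartite $b$-matchings. For general graphs with unique optima, Sanghavi \cite{san} showed that max-product converges to the optimal matching if the LP relaxation is tight, and does not converge if it is loose. Sanghavi, Malioutov and Willsky \cite{smw} and Bayati, Borgs, Chayes and Zecchina \cite{bbcz} gave versions for $b$-matchings; see also \cite{eh}. In the tight case $O(W/c)$ iterations suffice, where $W$ is the largest weight and $c$ is the gap defined in (\ref{eq:gap}).

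This equivalence stops at tight instances. On a loose instance the LP still has an answer, a vector $x^*\in\{0,\frac12,1\}^E$, and max-product does not find it. We study {\em damped} max-product, in which each message moves only a fraction $\gamma$ of the way to its updated value. We prove the following.
\begin{enumerate}
\item For every $0<\gamma<1$, damped max-product finds $x^*$ whenever $x^*$ is unique, whether the relaxation is tight or loose. It needs
\[
O\Big(\frac{W}{\gamma c}+\frac{\ell^2}{\gamma(1-\gamma)}\log\frac Wc\Big)
\]
iterations, where $\ell$ is the length of the longest cycle on which $x^*=\frac12$ (Theorem \ref{thm:main}). The known result is the case $\ell=0$, where $\gamma=1$ is allowed.
\item This bound is optimal in $W/c$, $\ell$ and $\gamma$ simultaneously (Theorem \ref{thm:lower}).
\item After a random perturbation of the weights, polylogarithmically many iterations approximately solve the matching LP on every graph, with no assumption on the optimum or the gap (Theorem \ref{thm:noise}).
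\end{enumerate}

Earlier ways of solving a loose relaxation by belief propagation pass to a graph cover \cite{bbcz}, duplicate and perturb the edges \cite{ps}, or anneal the sum-product algorithm \cite{gsc,lel}. The work closest to ours in method is that of Bayati, Borgs, Chayes, Kanoria and Montanari \cite{soda,barg} on a damped bargaining dynamics. They use the Baillon--Bruck theorem to bound the time to an approximate fixed point, and they relate the fixed points to the matching LP, also when it is loose. In \cite[Appendix F]{soda} they extend their approach to a family of algorithms that includes max-product. We take the use of the Baillon--Bruck theorem from them, and our qualitative statements on fixed points are counterparts of theirs. Our main contribution is the sharp time bound for exact recovery of $x^*$. Lower bounds for undamped max-product on bipartite graphs appear in \cite{bcmr,hol}.

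Three aspects of the results deserve mention.
\begin{enumerate}
\item Theorem \ref{thm:main} uses the original graph, weights and messages. The size of the graph does not enter the bound.
\item The cost of looseness is {\em additive}, and is essentially the time that damping needs on one odd cycle in isolation.
\item Damping does more than average the oscillations. The entire history of the undamped messages on an edge $e$ does not determine $x^*_e$ (Proposition \ref{prop:undamped}).
\end{enumerate}

\section{Weighted Matching and its LP Relaxation}

Let $G=(V,E)$ be a simple graph with $n$ nodes, weights $w_e\ge0$, $W=\max_e w_e>0$, and integer capacities $b_i\ge1$. Ordinary matching is the case $b\equiv1$. Write $\mN(i)$ for the set of neighbors of $i$. The LP relaxation maximizes $w\cdot x$ over
\[
\mP=\Big\{x\in[0,1]^E:\ \sum_{j\in\mN(i)}x_{ij}\le b_i\ \text{ for all } i\in V\Big\}.
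\]
A node is {\em saturated} if its constraint holds with equality. Throughout, $\|\cdot\|$ is the maximum norm and implied constants are absolute. The first lemma is classical.

\begin{lemma}\label{lem:vertex}
At a vertex of $\mP$, the fractional edges have value $\frac12$ and form node-disjoint odd cycles of saturated nodes.
\end{lemma}

\pf Take a component of the graph of fractional edges. It has no more edges than saturated nodes, since otherwise $x$ could be perturbed in two opposite directions. Each saturated node in it has degree at least two. So it is a cycle of saturated nodes. An even cycle could again be perturbed, and on an odd cycle saturation forces the value $\frac12$. \done

Suppose now that the LP has a unique optimum $x^*$. Let $E_0$, $E_{1/2}$, $E_1$ be the sets of edges with values $0$, $\frac12$, $1$. By a {\em cycle} we mean a cycle of $E_{1/2}$. Let $\ell$ be the largest length of a cycle, with $\ell=0$ if the relaxation is tight. As in \cite{smw,ps}, the {\em gap} is
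\begin{equation}\label{eq:gap}
c=\min_{x\in\mP,\ x\ne x^*}\frac{w\cdot(x^*-x)}{\|x^*-x\|_1}.
\end{equation}
By convexity of the norm the minimum is attained at a vertex, and $0<c\le W$. We put $L=W/c$. For matching with integer weights, Lemma \ref{lem:vertex} gives $c\ge1/(2n)$.

We will need a family of dual solutions, one for each small tilt of the weights on the cycles.

\begin{lemma}[complementary slackness]\label{lem:dual}
For each $\sigma\in[-c,c]^{E_{1/2}}$ there is a vector $z^\sigma\ge0$, vanishing at unsaturated nodes, such that
\begin{equation}\label{eq:cs}
w_{ij}-z^\sigma_i-z^\sigma_j\quad\text{is}\quad \ge c\ \text{ on } E_1,\qquad \le-c\ \text{ on } E_0,\qquad =\sigma_{ij}\ \text{ on } E_{1/2}.
\end{equation}
Write $z=z^0$. These vectors can be chosen so that $\|z^\sigma-z\|\le\ell\|\sigma\|/2$. Also $z_i\le W$ for all $i$, and $z_i\ge|C|c/2$ if $i$ lies on a cycle $C$. In particular $\ell\le L$.
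\end{lemma}

\pf Subtract $c$ from the weights on $E_1$, add $c$ on $E_0$, and subtract $\sigma$ on $E_{1/2}$. By (\ref{eq:gap}), $x^*$ stays optimal. The optimal multipliers of the node constraints satisfy (\ref{eq:cs}).

Fix $z$, let $z'$ be any solution for $\sigma$, and put $d=z'-z$. For $i$ on a cycle $C$, the number $2d_i$ is a signed sum of the entries of $\sigma$ on $C$. Hence $|d_i|\le\ell\|\sigma\|/2$. A suitable $\sigma$ gives $d_i=-|C|c/2$, so $z_i\ge|C|c/2$.

Let $\psi$ be truncation to $[-\ell\|\sigma\|/2,\ell\|\sigma\|/2]$, and set $z_i^\sigma=z_i+\psi(d_i)$. This agrees with $z'$ on the cycles and lies between $z$ and $z'$ at every node. As $\psi$ is odd, monotone and 1-Lipschitz, $\psi(d_i)+\psi(d_j)$ lies between $0$ and $d_i+d_j$. So (\ref{eq:cs}) still holds. Finally, a node with $z_i>0$ has an edge with $x^*_{ij}>0$, and then $z_i+z_j\le w_{ij}\le W$. \done

\section{Background on Damping}

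Let $K$ be a compact convex subset of $\mathbb{R}^d$. Let $F:K\to K$ be {\em nonexpansive}, meaning that $\|F(a)-F(a')\|\le\|a-a'\|$. For $0<\gamma\le1$, a {\em run} is a sequence
\[
a^{t+1}=(1-\gamma)a^t+\gamma F(a^t),\qquad a^0\in K.
\]
We use two facts about runs.
\begin{enumerate}
\item The distance from $a^t$ to any fixed point of $F$ is nonincreasing.
\item If $\gamma<1$, then by the theorem of Baillon and Bruck \cite{bb} (see also \cite[Theorem 1]{csv}), for all $t\ge1$,
\begin{equation}\label{eq:bb}
\|F(a^t)-a^t\|\le\frac{\operatorname{diam}K}{\sqrt{\pi\gamma(1-\gamma)t}}.
\end{equation}
\end{enumerate}
Thus for $\gamma<1$ every limit point of a run is a fixed point, and the run converges to it. If $a^0$ is within distance $r$ of a fixed point, we may intersect $K$ with the ball of radius $r$ about that point and replace $\operatorname{diam}K$ by $2r$.

\section{Damped Max-Product for Weighted Matching}

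We use the model of \cite{san,smw}, which gives each $b$-matching $x$ probability proportional to $\exp(w\cdot x)$. It has a binary variable for each edge and a factor for each node. For an {\em arc} $i\to j$, let $a_{i\to j}$ be the logarithm of the ratio of the ``0'' and ``1'' entries of the message from $i$ to $(i,j)$. Call
\[
o_{k\to i}=w_{ik}-a_{k\to i}
\]
the {\em offer} of $k$ to $i$. The max-product update is then
\[
F(a)_{i\to j}=\text{the $b_i$-th largest entry of the list } (o_{k\to i})_{k\in\mN(i)-j},\text{ padded with $b_i+1$ zeros}.
\]
The map $F$ is nonexpansive on $K=[0,W]^{2|E|}$. {\em Damped max-product} is a run of this map, from any $a^0\in K$. The {\em belief} of an edge is $\beta_{ij}=w_{ij}-a_{i\to j}-a_{j\to i}$. Given a threshold $\delta\ge0$, the {\em estimate} is
\[
\hx_{ij}=1\ \text{ if }\beta_{ij}>\delta,\qquad \hx_{ij}=\tfrac12\ \text{ if }|\beta_{ij}|\le\delta,\qquad \hx_{ij}=0\ \text{ if }\beta_{ij}<-\delta.
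\]
For $S\subseteq\mN(i)-j$, the definition of $F$ gives
\begin{align}
F(a)_{i\to j}&\ge\min\{o_{k\to i}:k\in S\}&&\text{if }|S|\ge b_i,\label{eq:low}\\
F(a)_{i\to j}&\le\max\big(\{0\}\cup\{o_{k\to i}:k\notin S,\ k\ne j\}\big)&&\text{if }|S|<b_i.\label{eq:up}
\end{align}

\subsection{The Error of a Message Vector}

Assume that $x^*$ is unique. Define $\err(a)$ to be the least $D\ge0$ such that, for all arcs,
\[
a_{i\to j}\le z_i+D\ \text{ if } x^*_{ij}>0,\qquad a_{i\to j}\ge z_i-D\ \text{ if } x^*_{ij}<1.
\]
This is a convex function of $a$, and it is at most $W$. If $\err(a)\le D$, then (\ref{eq:cs}) gives
\begin{align}
o_{k\to i}-z_i\quad&\text{is}\quad\ge c-D\ \text{ on }E_1,\quad\le D-c\ \text{ on }E_0,\quad\text{in }[-D,D]\ \text{ on }E_{1/2},\label{eq:offers}\\
\beta_{ik}\quad&\text{is}\quad\ge c-2D\ \text{ on }E_1,\quad\le 2D-c\ \text{ on }E_0,\quad\text{in }[-2D,2D]\ \text{ on }E_{1/2}.\label{eq:beliefs}
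\end{align}

The {\em margin} of an arc $e=(i\to j)$ is $v_e(a)=a_e-z_i$ if $x^*_{ij}=0$, and $v_e(a)=z_i-a_e$ otherwise. Call $e$ {\em free} if $i$ has $b_i$ edges in $E_1$, and {\em pinned} otherwise. The {\em parents} of a free arc $e$ are the arcs $f=(k\to i)$ with $x^*_{ik}\ne x^*_{ij}$. A parent has slack $r_f=|w_{ik}-z_i-z_k|\ge c$. Let $M_e(a)$ be the minimum of the numbers
\[
v_f(a)+r_f\quad(f\text{ a parent of }e),\qquad\text{together with } z_i \text{ if } x^*_{ij}=1.
\]

\begin{lemma}\label{lem:step}
Let $\err(a)\le D$. If $e$ is pinned, then $|v_e(F(a))|\le D$. If $e$ is free, then
\[
M_e(a)\le v_e(F(a))\le\max(M_e(a),D).
\]
Consequently $\err(F(a))\le D$. If $\ell=0$, then $\err(F(a))\le\max(0,D-c)$.
\end{lemma}

\pf Let $e=(i\to j)$. We use (\ref{eq:offers}) throughout. If $e$ is pinned, then $i$ is unsaturated or lies on a cycle. In both cases we can apply (\ref{eq:up}) with $S$ the $E_1$-neighbors of $i$ other than $j$. For unsaturated $i$, where $z_i=0$, this gives $0\le F(a)_e\le\max(0,D-c)$. For $i$ on a cycle it gives $F(a)_e\le z_i+D$. Such a node has $b_i+1$ edges with $x^*>0$, so (\ref{eq:low}) gives $F(a)_e\ge z_i-D$.

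Let $e$ be free with $x^*_{ij}=0$. Its $b_i$ parents make the offers $z_i+v_f+r_f$, of which the smallest is $z_i+M_e$. All other entries of the list are at most $z_i+D$. So the $b_i$-th largest entry lies between $z_i+M_e$ and $z_i+\max(M_e,D)$.

Let $e$ be free with $x^*_{ij}=1$. The list contains $b_i-1$ offers along $E_1$, each at least $z_i-D$. The remaining entries are zeros and the offers $z_i-v_f-r_f$ of the parents, and the largest of these is $z_i-M_e$. So the $b_i$-th largest entry lies between $z_i-\max(M_e,D)$ and $z_i-M_e$.

The claims about $\err(F(a))$ follow because $M_e(a)\ge\min(0,c-D)$. \done

By convexity, the error never increases along a run. The set $\{a\in K:\err(a)=0\}$ is compact, convex and invariant under $F$, and it contains the vector $a_{i\to j}=z_i$. By Brouwer's theorem it contains a fixed point $a^*$. By (\ref{eq:beliefs}), the beliefs at $a^*$ are at least $c$ on $E_1$, zero on $E_{1/2}$, and at most $-c$ on $E_0$. Put $\mu_e=v_e(a^*)\in[0,W]$. Lemma \ref{lem:step} with $D=0$ gives
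\begin{equation}\label{eq:mu}
\mu_e=0\ \text{ for pinned } e,\qquad \mu_e=M_e(a^*)\ \text{ for free } e.
\end{equation}

\section{Equivalence of Damped Max-Product and LP Relaxation}

\subsection{Damped Max-Product is as Powerful as LP Relaxation}

\begin{theorem}\label{thm:main}
Suppose that the LP relaxation has a unique optimum $x^*$. Let $0<\gamma<1$ and $0<\delta\le c/2$. Then every run of damped max-product converges to $a^*$, which is therefore the only fixed point. The estimate equals $x^*$ at all times
\begin{equation}\label{eq:time}
t\ \ge\ C_0\Big(\frac{W}{\gamma c}+\frac{\ell^2}{\gamma(1-\gamma)}\ln\frac W\delta\Big),
\end{equation}
where $C_0$ is an absolute constant. If $\ell=0$, the second term is absent and $\gamma=1$ is also allowed.
\end{theorem}

The dependence on $\delta$ is logarithmic, so a crude lower bound on $c$ suffices to set the threshold.

The difficulty is that errors shrink when they cross an integral edge, but travel around the cycles without loss. However, when messages move slowly, a large error on a cycle keeps its sign for a while. We can then tilt the dual solution against these signs, so that errors shrink on the cycles too.

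\begin{lemma}\label{lem:drift}
Let $\ell\ge3$, and suppose that $\|F(a^t)-a^t\|\le\eta$ for all $t\ge0$. Put $\rho=\min(c,\eta)$ and $N=\lceil2\ell/\gamma\rceil$. Then
\[
\err(a^N)\le\max\big(\err(a^0)-\ell\rho,\ 4\ell\eta\big).
\]
\end{lemma}

\pf Orient each cycle, and call the arcs in this direction {\em forward}. For a forward arc $k\to i$, put $\sigma_{ki}=\rho$ if $a^0_{k\to i}\ge z_k$, and $\sigma_{ki}=-\rho$ otherwise. Let $y=z^\sigma$, so that $\|y-z\|\le\ell\rho/2$. Say that $a$ has {\em level} $\theta$ if
\[
a_{i\to j}\le y_i+\theta\ \text{ on $E_1$ and on forward arcs},\qquad a_{i\to j}\ge y_i-\theta\ \text{ on $E_0$ and on forward arcs}.
\]
We claim that if $t<N$ and $a^t$ has level $\theta\ge\frac72\ell\eta$, then $F(a^t)$ has level $\theta-\rho$.

By (\ref{eq:cs}), offers to $i$ along $E_1$ are at least $y_i-(\theta-\rho)$, and offers along $E_0$ are at most $y_i+(\theta-\rho)$. We show that the offer along a forward arc $k\to i$ obeys both bounds. Suppose $\sigma_{ki}=\rho$; the other case is symmetric. Then $o_{k\to i}-y_i=\rho-(a^t_{k\to i}-y_k)\ge\rho-\theta$. The message started at or above $z_k$ and has moved by at most $\gamma N\eta\le(2\ell+1)\eta$. Hence, as $\ell\ge3$,
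\[
o_{k\to i}-y_i\le\rho+\ell\rho/2+(2\ell+1)\eta\le\tfrac72\ell\eta-\rho\le\theta-\rho.
\]

Let $i\to j$ be forward or on $E_0$. If $i$ is unsaturated, then $F(a^t)_{i\to j}\ge0=y_i$. Otherwise let $S$ consist of the $E_1$-neighbors of $i$ and its predecessor on a cycle, if any. Then $|S|=b_i$ and $j\notin S$, so (\ref{eq:low}) gives $F(a^t)_{i\to j}\ge y_i-(\theta-\rho)$.

Let $i\to j$ be forward or on $E_1$. Let $S$ consist of the $E_1$-neighbors of $i$ and its successor on a cycle, if any, with $j$ removed. Then $|S|<b_i$, so (\ref{eq:up}) gives $F(a^t)_{i\to j}\le y_i+(\theta-\rho)$. This proves the claim, and it follows that $a^{t+1}$ has level $\theta-\gamma\rho$.

Now $a^0$ has level $\err(a^0)+\ell\rho/2$, and $\gamma N\rho\ge2\ell\rho$. So $a^N$ has level $\max(\err(a^0)-\frac32\ell\rho,\frac72\ell\eta)$. Replacing $y$ by $z$ costs at most $\ell\rho/2$. This proves the required inequalities on $E_0$, on $E_1$ and on the forward arcs. The same argument with the opposite orientation covers the remaining arcs. \done

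Lemma \ref{lem:drift} and (\ref{eq:bb}) already show that the error tends to zero. For the sharp rate we must apply (\ref{eq:bb}) again, with a smaller diameter, each time the error drops. Since $\err$ is one-sided on integral edges, a small error does not mean that $a$ is close to $a^*$. The next lemma shows that arcs with small $\mu_e$ do come close quickly.

\begin{lemma}\label{lem:flush}
Let $0<D,H\le W$ and $\err(a^0)\le D$. For all $t\ge\frac2\gamma\big(\frac Hc+\ln\frac WD\big)$,
\begin{equation}\label{eq:settled}
v_e(a^t)\ge\min(\mu_e,H)-2D\ \text{ for all } e,\qquad v_e(a^t)\le\mu_e+2D\ \text{ if }\mu_e\le H.
\end{equation}
In particular, $H=W$ gives $\|a^t-a^*\|\le2D$.
\end{lemma}

\pf Let $B_t$ be binomial with parameters $t$ and $\gamma$. We show by induction that
\[
\mathbb{E}\min(\mu_e,cB_t)-D\ \le\ v_e(a^t)\ \le\ \mu_e+D+W\Pr(cB_t\le\mu_e).
\]
This holds at $t=0$. For the induction step it suffices to prove the same bounds for $F(a^t)$, with $B_t+1$ in place of $B_t$. For pinned arcs they follow from Lemma \ref{lem:step} and $\mu_e=0$.

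Let $e$ be free. Every parent $f$ has $\mu_f+r_f\ge\mu_e$ and $r_f\ge c$, so
\[
v_f(a^t)+r_f\ge\mathbb{E}\min(\mu_e,c(B_t+1))-D.
\]
The term $z_i$, if present in $M_e$, is at least $\mu_e$. So Lemma \ref{lem:step} gives the lower bound. For the upper bound, take a term attaining $\mu_e=M_e(a^*)$. If it is $z_i$, then $M_e(a^t)\le\mu_e$. If it belongs to a parent $f$, then $\mu_f\le\mu_e-c$, and so
\[
M_e(a^t)\le v_f(a^t)+r_f\le\mu_e+D+W\Pr(c(B_t+1)\le\mu_e).
\]
Lemma \ref{lem:step} completes the induction. For the stated $t$ we have $\Pr(cB_t\le H)\le2^{H/c}(1-\gamma/2)^t\le D/W$, which gives (\ref{eq:settled}). \done

Using $H=W$ after every drop of the error would multiply the first term of (\ref{eq:time}) by a logarithm. The following proposition avoids this: arcs with $\mu_e>H$ have an exponentially small influence on the error.

\begin{prop}\label{prop:shadow}
Let $H\ge3D>0$ and $\err(a^0)\le D$, and suppose that (\ref{eq:settled}) holds for all $t\ge0$. Then there is a run $\ta$ with $\err(\ta^0)\le D$ and $\|\ta^0-a^*\|\le2D$ such that, for all $t$,
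\[
\err(a^t)\le\err(\ta^t)+10W(1+\gamma t)\exp\big(-H/(5D)\big).
\]
\end{prop}

The proof is in the appendix. We now combine the three estimates. Put $\lambda=4+\ln L$ and $Q=\ell^2/(\gamma(1-\gamma))$.

\begin{lemma}\label{lem:epoch}
Let $\ell\ge3$, $c/8\le D\le W$ and $2\le R\le\lambda$. If $\err(a^0)\le D$, then the error is at most $D/R$ after
\[
O\big(\gamma^{-1}\min(L,\lambda D/c)+R^2Q\big)\quad\text{steps.}
\]
\end{lemma}

\pf First consider a run $\ta$ with $\err(\ta^0)\le D$ and $\|\ta^0-a^*\|\le2D$. Put $\eta=D/(8R\ell)$. By (\ref{eq:bb}), $\|F(\ta^t)-\ta^t\|\le\eta$ at all times after the first $O(R^2Q)$ steps. Then apply Lemma \ref{lem:drift} $\lceil D/(\ell\rho)\rceil\le1+D/(\ell c)+8R$ times. Each application takes at most $3\ell/\gamma$ steps. Hence $\err(\ta^\tau)\le D/(2R)$ at a time
\[
\tau=O\big(D/(\gamma c)+R^2Q\big)
\]
that does not depend on $\ta$. Now put $H=5D\ln\big(20R(1+L)W/D\big)$, so that $3D\le H=O(\lambda D)$.

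Suppose that $H\ge W$ or $\gamma\tau\ge L$. Then $O(L/\gamma)$ steps are within the claimed bound. After that many steps, Lemma \ref{lem:flush} gives $\|a^t-a^*\|\le2D$, and the first paragraph applies to $a$ itself.

Otherwise apply Lemma \ref{lem:flush} with this $H$. Since $\ln(W/D)\le H/(5D)\le2H/c$, it takes $O(H/(\gamma c))$ steps, which is within the bound. Restart the clock and apply Proposition \ref{prop:shadow}. As $\gamma\tau<L$, it gives $\err(a^\tau)\le D/(2R)+D/(2R)$. \done

\noindent{\em Proof of Theorem \ref{thm:main}:}
If $\ell=0$, Lemma \ref{lem:step} shows that one step lowers an error $D$ by at least $\gamma\min(c,D)$. So the error tends to zero, and is at most $c/8$ after $O(L/\gamma)$ steps. From then on the estimate is $x^*$, by (\ref{eq:beliefs}). If $\ell\ge3$, the error tends to zero by (\ref{eq:bb}) and Lemma \ref{lem:drift}. In both cases Lemma \ref{lem:flush} with $H=W$ then gives $a^t\to a^*$.

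It remains to bound the time for $\ell\ge3$. Starting from $D=W$, apply Lemma \ref{lem:epoch} twice with $R=\sqrt\lambda$ and then repeatedly with $R=2$. Stop as soon as $D\le c/8$. The first two applications cost $O(L/\gamma+\lambda Q)$ steps. There are $O(\lambda)$ later ones, at $D=2^{-k}W/\lambda$, and the $k$-th costs $O(2^{-k}L/\gamma+Q)$. So the error is at most $c/8$ after $O(L/\gamma+\lambda Q)$ steps. From then on the estimate is correct on $E_0\cup E_1$, by (\ref{eq:beliefs}).

The cycles now evolve on their own. Let $i$ lie on a cycle $C$. By (\ref{eq:offers}), its $b_i-1$ offers along $E_1$ exceed both offers along $C$. These in turn exceed the offers along $E_0$, and they are positive because $z_i\ge3c/2$. Number the nodes along $C$ in either direction and put $u_i=a_{i\to i+1}-z_i$. Then
\begin{equation}\label{eq:linear}
u_i^{t+1}=(1-\gamma)u_i^t-\gamma u_{i-1}^t.
\end{equation}
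This map is circulant, hence normal. Because $|C|$ is odd, its eigenvalues have squared moduli
\[
1-4\gamma(1-\gamma)\cos^2\frac{\pi k}{|C|}\ \le\ 1-4\gamma(1-\gamma)\sin^2\frac{\pi}{2\ell}\ \le\ 1-\frac4Q.
\]
The Euclidean norm of $u$ starts at no more than $\sqrt\ell\,c/8\le W$. After $O(Q\ln(W/\delta))$ more steps it stays below $\delta/2$, and then $|\beta|\le\delta$ on $E_{1/2}$. Since $\lambda=O(\ln(W/\delta))$, the theorem follows. \done

\subsection{LP Relaxation is as Powerful as Damped Max-Product}

This direction needs no uniqueness assumption. For any $a$, let $p_i\ge q_i$ be the $b_i$-th and $(b_i+1)$-th largest of {\em all} offers to $i$, padded with zeros as before. Put $\bar z_i=(p_i+q_i)/2$, which splits the surplus evenly as in \cite{barg}. Then
\begin{equation}\label{eq:pq}
F(a)_{i\to j}=q_i\ \text{ if } o_{j\to i}\ge p_i,\qquad F(a)_{i\to j}=p_i\ \text{ if } o_{j\to i}\le q_i.
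\end{equation}

\begin{lemma}\label{lem:zbar}
If $\|F(a)-a\|\le\eta$, then every edge satisfies
\[
\min(0,\beta_{ij})-2\eta\ \le\ w_{ij}-\bar z_i-\bar z_j\ \le\ \max(0,\beta_{ij})+2\eta.
\]
\end{lemma}

\pf By (\ref{eq:pq}), the number $o_{j\to i}+F(a)_{i\to j}-2\bar z_i$ lies between $0$ and $o_{j\to i}-F(a)_{i\to j}$. The latter is within $\eta$ of $\beta_{ij}$. The average of this number over the two ends of the edge is within $\eta$ of $w_{ij}-\bar z_i-\bar z_j$. \done

\begin{theorem}\label{thm:converse}
Let the weights be arbitrary and $0<\gamma<1$. Let $\hx$ be the estimate, with $\delta=0$, at the limit of a run. If $\hx$ is a vertex of $\mP$, then it is an optimum of the LP. In particular, if no limiting belief is zero, then $\hx$ is an integral optimum of the LP.
\end{theorem}

\pf The limit is a fixed point. By Lemma \ref{lem:zbar}, $w_{ij}-\bar z_i-\bar z_j$ is nonnegative where $\hx_{ij}>0$ and nonpositive where $\hx_{ij}<1$. If $\bar z_i>0$, then $p_i>0$, so by (\ref{eq:pq}) at least $b_i$ edges at $i$ have nonnegative belief. Either they all have $\hx=1$, or one of them is fractional. In both cases $i$ is saturated, in the second by Lemma \ref{lem:vertex}. Complementary slackness shows that $\hx$ is optimal.

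A positive belief requires an offer above $q_i$, so at most $b_i$ edges at $i$ have one. If no belief is zero, $\hx$ is therefore a $b$-matching, and hence a vertex. \done

\subsection{The Convergence Time is Optimal}

By Lemma \ref{lem:dual} we always have $L\ge\ell$. So the next theorem covers, up to constant factors, the whole range of parameters for loose instances.

\begin{theorem}\label{thm:lower}
Let $0<\gamma<1$, let $\ell\ge3$ be odd, and let $k\ge\ell$ be an integer larger than a suitable absolute constant. There is a matching instance with a unique LP optimum, longest cycle $\ell$ and $L\in\{2k+1,2k+3\}$, on which the estimate with $\delta=c/2$ is wrong at some time
\[
t=\Omega\Big(\frac L\gamma+\frac{\ell^2}{\gamma(1-\gamma)}\ln L\Big).
\]
All initial messages are equal, and they are zero if $\gamma\le\frac34$.
\end{theorem}

\pf Start all messages at $\xi=0$ if $\gamma\le\frac34$, and at $\xi=0.4$ otherwise. The instance is the disjoint union of a path and a cycle. Its gap is the smaller of their gaps.

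{\em The path.} Let $P_k$ be the path with $2k+1$ edges of weight 1. Its unique optimum is its perfect matching, and its gap is $1/(2k+1)$. The middle edge is used in exactly one of $P_k$ and $P_{k+1}$. Compare, in the two paths, the messages sent toward the middle edge by a node at distance $j\le k$ from it. By induction on $t$ they differ by at most $\Pr(B_t\ge k-j)$, with $B_t$ binomial as before. At $t=\lfloor k/(30\gamma)\rfloor$, the two middle beliefs thus differ by at most
\[
2\Pr(B_t\ge k)\le2(\ee\gamma t/k)^k<2\cdot10^{-k}<1/(2k+3).
\]
They would differ by more if both estimates were correct. We take a path whose estimate is wrong at this time.

{\em The cycle.} Put $\omega=\pi(\ell-1)/\ell$. On the nodes $j\in\mathbb{Z}/\ell\mathbb{Z}$, let $z_j=0.4+0.1\cos\omega j$ and $w_{j,j+1}=z_j+z_{j+1}\le1$. Let $x^*\equiv\frac12$, and let a feasible $x$ have slack $s_j$ at node $j$. Then $w\cdot(x^*-x)=\sum_jz_js_j\ge0.3\sum_js_j$. Each entry of $x^*-x$ is half a signed sum of the $s_j$. So the gap of the cycle is at least $0.6/\ell$, and the path determines $c$ and $L$.

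Put $\zeta=1-\gamma+\gamma\ee^{\ii\pi/\ell}$. The solution of (\ref{eq:linear}) is
\[
u_j^t=(\xi-0.4)(1-2\gamma)^t-0.1\operatorname{Re}(\zeta^t\ee^{\ii\omega j}).
\]
It never exceeds $0.3$, so the offers $z_{j+1}-u_j^t$ are nonnegative and the run does follow (\ref{eq:linear}). By the symmetry $j\mapsto-j$,
\[
\beta^t_{j,j+1}=-u^t_j-u^t_{-j-1}=-2(\xi-0.4)(1-2\gamma)^t+0.2\operatorname{Re}(\zeta^t\ee^{-\ii\omega/2})\cos\omega(j+\tfrac12).
\]
Over $j$, the cosine has mean $0$ and mean square $\frac12$. So some edge has $|\beta^t|\ge0.14\,|\operatorname{Re}(\zeta^t\ee^{-\ii\omega/2})|$.

Since $|\zeta|^2\ge1-\pi^2/Q$ and $Q\ge36$, we have $|\zeta|\ge\exp(-6/Q)$. Also $2\gamma/\ell\le\arg\zeta\le\pi/3$. So every interval of length $Q$ contains an integer $t$ with $|\cos(t\arg\zeta-\omega/2)|\ge\frac12$. Take the interval starting at $\frac1{12}Q\ln k$. At the resulting time some edge of the cycle has $|\beta^t|\ge0.07\,\ee^{-6}k^{-1/2}$, which exceeds $\delta$ for large $k$. The later of the two times we have found satisfies the theorem. \done

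\subsection{The Roles of Damping and Uniqueness}

In this subsection $b\equiv1$. One might hope to read $x^*$ from the undamped oscillations on $G$, say by averaging consecutive estimates (compare \cite[Section 1.1]{bcmr}). No rule based on the history of an edge can do this.

\begin{prop}\label{prop:undamped}
Let $\gamma=1$ and $a^0=0$. There are two instances with unique LP optima, and an edge in each, such that the two edges have the same weight and the same messages at all times, but LP values $0$ and $\frac12$.
\end{prop}

\pf In the first instance, a triangle with weights 2 and a triangle with weights 1 are joined by an edge $e$ of weight 1. In the second, a node $i$ of a triangle with weights 1 is joined, by edges of weight 2, to two nodes of a triangle with weights 4. Let $e'$ be an edge of weight 1 at $i$.

Give each node half the edge weight of its triangle. This is a positive dual solution, tight on the triangles and slack on the joining edges. So in each instance the unique optimum is $\frac12$ on the triangles, and $x^*_e=0$, $x^*_{e'}=\frac12$. At every node the largest incident weight occurs at least twice. Hence every node sends that weight at odd times, and zero at even times. Both $e$ and $e'$ thus carry the messages 2 and 1 at odd times. \done

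Uniqueness cannot be dropped from Theorem \ref{thm:main} either. With unit weights, minimum degree at least two and $a^0=0$, all damped messages remain equal and tend to $\frac12$. The estimate becomes $\frac12$ everywhere, which is infeasible if some degree exceeds two.

For integer weights, the standard isolation argument \cite{mvv,gsw} repairs this. Add independent noise, uniform on $[0,1/(2|E|))$, to obtain weights $w'$. By half-integrality, a vertex optimal for $w'$ is optimal for $w$. As a function of a single weight $w'_e$, the LP value has at most two breakpoints. With probability at least $1-8|E|^2r$, each weight is farther than $r$ from its breakpoints. Then $w'\cdot(x^*-x)\ge r|x^*_e-x_e|$ for all $e$ and all $x\in\mP$, so the new gap is at least $r/|E|$. Taking $r=\alpha/(8|E|^2)$ and $\gamma=\frac12$, Theorem \ref{thm:main} yields an exact LP optimum in $O(|E|^3W/\alpha)$ steps, with probability at least $1-\alpha$.

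An approximate optimum is reached much sooner, for arbitrary real weights.

\begin{theorem}\label{thm:noise}
Let $W=1$ and $0<\alpha\le\frac12$. Put $s=\alpha/\ln(n^2/\alpha)$ and $\theta=\frac s{36}(\alpha s/324)^{1/\alpha}$. Add independent exponential noise of mean $s$ to the weights. Run damped max-product with $\gamma=\frac12$ from $a^0=0$ for
\[
\lceil6/(\alpha\theta)^2\rceil=(\ln n/\alpha)^{O(1/\alpha)}
\]
steps. Form the estimate with an independent threshold $\delta$, uniform on $[\theta,2\theta]$. Then reset to $0$ all edges at nodes whose constraint is violated. The result $x$ lies in $\mP$, and
\[
\mathbb{E}[w\cdot x]\ge\max_{x'\in\mP}w\cdot x'-O(\alpha n).
\]
\end{theorem}

The proof is in the appendix. It shows that, under noise, the edges with nearly zero belief must come close to forming disjoint paths and cycles.

\section{Discussion}

With damping, max-product solves the matching LP on every instance with a unique optimum. For $b\equiv1$ it solves the dual as well: by the proof of Theorem \ref{thm:converse}, the average of the two best offers to each node gives optimal dual variables. The lower bound of Theorem \ref{thm:lower} concerns this algorithm, and does not apply to belief propagation on modified models such as that of \cite{ps}.

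We have treated only synchronous updates. We also do not know whether the number of steps in Theorem \ref{thm:noise} can be made polynomial in $\log n$ and $1/\alpha$, or whether its additive error can be made multiplicative.

\appendix

\noindent{\bf Proof of Proposition \ref{prop:shadow}}

Let $\ta^0_e=a^0_e$ if $\mu_e\le H$, and $\ta^0_e=a^*_e$ otherwise. Then $\err(\ta^0)\le D$, and $\|\ta^0-a^*\|\le2D$ by (\ref{eq:settled}). Both bounds persist for all $\ta^t$ and $F(\ta^t)$. Put $h_e=\min(\mu_e,H)$ and $\kappa=10W\exp(-H/(5D))$. Define the concave functions
\[
X_e(a,\ta)=3D-h_e+\min\big(v_e(a),v_e(\ta)\big),\qquad \phi_e(a,\ta)=\frac WD\exp\Big(\frac{h_e-H}{5D}\Big)X_e(a,\ta).
\]
Along the two runs $X_e\ge D$ for all $e$, and $X_e\le5D$ if $\mu_e\le H$. Hence $\phi_e\ge W$ if $\mu_e>H$, and $\phi_e\le\kappa$ if $\mu_e\le3D$. We claim that for all $e$ and $t$,
\begin{equation}\label{eq:shadow}
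|a^t_e-\ta^t_e|\le\phi_e(a^t,\ta^t)+\gamma t\kappa.
\end{equation}
This implies the proposition. On arcs with $\mu_e\le3D$ the runs differ by at most $(1+\gamma t)\kappa$. Every other arc lies on an integral edge and has $v_e(a^t)\ge D$, so it does not contribute to $\err(a^t)$.

Inequality (\ref{eq:shadow}) is clear if $\mu_e>H$ or $t=0$. Assume it at time $t$. Write $a,\ta$ for $a^t,\ta^t$, and fix $e=(i\to j)$ with $\mu_e\le H$. By concavity of $\phi_e$, it suffices to prove
\begin{equation}\label{eq:shadowstep}
|F(a)_e-F(\ta)_e|\le\phi_e(F(a),F(\ta))+(1+\gamma t)\kappa.
\end{equation}
Put $X'=X_e(F(a),F(\ta))$, so that $X'\le5D$. We also have $X'\ge D$. For pinned $e$ this follows from Lemma \ref{lem:step}. For free $e$, every parent has $h_f+r_f\ge\mu_e$ by (\ref{eq:mu}), so $M_e\ge\mu_e-2D$ in both runs, and Lemma \ref{lem:step} applies again. There are two cases.

\begin{enumerate}
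\item {\em Both $v_e(F(a))$ and $v_e(F(\ta))$ are at most $D$.} Then both new messages lie in $I=[z_i-D,z_i+D]$. They do not change if every entry of their lists is truncated to $I$. An incoming arc $f$ with $\mu_f>3D$ has margin at least $D$ in both runs, so its two offers are truncated to the same endpoint of $I$. The offers of any other incoming arc differ by at most $(1+\gamma t)\kappa$. This gives (\ref{eq:shadowstep}).

\item {\em One of these margins exceeds $D$.} Then $e$ is free. Rename $a,\ta$ as $a^+,a^-$ in such a way that $v_e(F(a^+))\ge v_e(F(a^-))$. By Lemma \ref{lem:step}, $v_e(F(a^+))=M_e(a^+)$ and $v_e(F(a^-))\ge M_e(a^-)$. If $M_e(a^-)$ is attained by the term $z_i$, the two new messages are equal. Otherwise it is attained by a parent $f$, and
\[
|F(a)_e-F(\ta)_e|\le v_f(a^+)-v_f(a^-)\le\phi_f(a,\ta)+\gamma t\kappa.
\]
In particular $v_f(a^-)\le v_f(a^+)$. Put $\Delta=h_f+r_f-\mu_e\ge0$. From $v_e(F(a^-))\ge v_f(a^-)+r_f$ we obtain
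\[
X_f(a,\ta)\le X'-\Delta\le X'\Big(1-\frac\Delta{5D}\Big)\le X'\exp\Big(-\frac\Delta{5D}\Big).
\]
Since $h_f\le h_e+\Delta$, it follows that $\phi_f(a,\ta)\le\phi_e(F(a),F(\ta))$. This gives (\ref{eq:shadowstep}). \done
\end{enumerate}

\noindent{\bf Proof of Theorem \ref{thm:noise}}

Let $w'$ be the perturbed weights. Consider sets $U\subseteq T\subseteq V$ and numbers $y_i\in\theta\mathbb{Z}\cap[0,2]$, $i\in T$, that vanish outside $U$. Call an edge with both ends in $T$ {\em low}, {\em near} or {\em high} according as $w'_{ij}-y_i-y_j$ lies below, in or above $[-9\theta,9\theta]$. Call the triple $(T,U,y)$ {\em dense} if no edge is high and at least $|U|+\alpha n$ edges are near.

For exponential noise, $\Pr(\text{near})\le(\ee^{18\theta/s}-1)\Pr(\text{high})\le\rho\Pr(\text{high})$, where now $\rho=36\theta/s<1$. Summing over the set $S$ of near edges, a fixed triple is dense with probability at most
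\[
\rho^{|U|+\alpha n}\sum_S\prod_{e\in S}\Pr(e\text{ high})\prod_{e\notin S}\Pr(e\text{ low})\le\rho^{|U|+\alpha n}.
\]
There are $3^n$ pairs $(T,U)$, each with at most $(3/\theta)^{|U|}$ choices of $y$. So a dense triple exists with probability at most $(324/s)^n\rho^{\alpha n}=\alpha^n$. The noise exceeds $\alpha$ on some edge with probability at most $\alpha$. These two events contribute $O(\alpha n)$ to the expected loss, and we assume that neither occurs.

By (\ref{eq:bb}), the final messages satisfy $\|F(a)-a\|\le\eta:=\alpha\theta$. Put $g_i=p_i-q_i$. Each belief $\beta_{ij}$ is within $\eta$ of $o_{j\to i}-F(a)_{i\to j}$. By (\ref{eq:pq}), the latter equals $g_i$ for the first entry of the sorted padded list at $i$, equals $-g_i$ for the second, and is at most $-g_i$ for the rest. In particular, each node has at most one edge with $\hx=1$.

Call $i$ {\em bad} if $|g_i-\delta|\le\eta$. This has probability at most $2\alpha$ over the choice of $\delta$, so the number $Z$ of bad nodes has mean at most $2\alpha n$. Let
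\[
T=\{i:g_i\le\delta+\eta\},\qquad U=\{i\in T:q_i>0\},
\]
and let $U'$ be the set of nodes of $U$ that are not bad. Then:
\begin{enumerate}
\item A node outside $T$ has one edge with $\hx=1$, and its other edges have $\hx=0$.
\item A node of $U'$ has no edge with $\hx=1$, and at least two with $\hx=\frac12$.
\item A node of $T\setminus U$ has $\bar z_i=g_i/2\le\frac54\theta$.
\end{enumerate}

For $i\in U$ let $y_i$ be $\bar z_i$ rounded down to a multiple of $\theta$, and let $y_i=0$ on $T\setminus U$. Every message sent by $i\in T$ is within $g_i/2+\eta\le\frac74\theta$ of $\bar z_i$, and hence within $3\theta$ of $y_i$. An edge inside $T$ has belief at most $g_i+\eta\le3\theta$, so it is not high. An edge with $\hx=\frac12$ lies inside $T$ and is near. Since $(T,U,y)$ is not dense, fewer than $|U|+\alpha n$ edges have $\hx=\frac12$.

Let the {\em excess} of a node be its number of edges with $\hx=\frac12$, minus two if the node is in $U'$. Excesses are nonnegative and sum to at most $2\alpha n+2Z$. A node whose constraint is violated has positive excess, and its number of edges with $\hx>0$ is at most three times its excess. So at most $6(\alpha n+Z)$ edges change in the reset. By the three statements above, all but $O(\alpha n+Z)$ nodes are then saturated by $x$ or have $\bar z_i\le\frac54\theta$.

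For any $x'\in\mP$ we have
\[
w'\cdot(x'-x)=\sum_{(i,j)\in E}(w'_{ij}-\bar z_i-\bar z_j)(x'_{ij}-x_{ij})+\sum_{i\in V}\bar z_i\sum_{j\in\mN(i)}(x'_{ij}-x_{ij}).
\]
By Lemma \ref{lem:zbar}, an unchanged edge contributes at most $3\theta(x'_{ij}+x_{ij})$ to the first sum, and these bounds total at most $3\theta n$. A changed edge contributes at most 2. Since $\bar z_i\le2$, the second sum is at most $\frac54\theta n+O(\alpha n+Z)$. Replacing $w'$ by $w$ costs at most $\alpha n/2$. As $\theta\le\alpha$, taking expectations completes the proof. \done

\end{document}
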